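\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand\R{\mathbf R}\newcommand\C{\mathbf C}\newcommand\Z{\mathbf Z}
\newcommand\F{\mathcal F}\newcommand\D{\mathcal D}\newcommand\e{\mathrm e}
\renewcommand\phi{\varphi}
\DeclareMathOperator\tr{tr}\DeclareMathOperator\supp{supp}
\DeclareMathOperator\sgn{sgn}\DeclareMathOperator\im{Im}\DeclareMathOperator\re{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\title{Indefinite $\vartheta$-functions as periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Introduction}
\subsection*{Indefinite $\vartheta$-functions}

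The theta series of an indefinite quadratic form $Q$ diverges unless its terms are damped. Siegel \cite{Si} damped them with a majorant of $Q$, which depends on a point of the symmetric space, and gave up holomorphy. One can instead insert a kernel that vanishes where $Q$ is negative, but then modularity is usually lost. For forms of type $(r-1,1)$ and the kernel
\[
\phi(\nu)=\sgn B(c_1,\nu)-\sgn B(c_2,\nu),
\]
Zwegers \cite[Propositions 2.4 and 2.7]{Zw} restored modularity by replacing the signs with error functions. The vectors $c_j$ may be negative, or rational and isotropic. He used this result to explain mock $\vartheta$-functions of orders five and seven, and asked for a theory covering all types.

Many kernels have been completed since. Alexandrov, Banerjee, Manschot and Pioline \cite{ABMP} treated type $(r-2,2)$. For arbitrary type, Nazaroglu \cite{Na} treated cubical cones, and Westerholt-Raum \cite{WR} cubical and tetrahedral cones, allowing rational isotropic edges. For type $(r-1,1)$, Roehrig and Zwegers \cite{RZ} added polynomial factors, and Roehrig \cite{Ro2} passed to higher genus. These proofs rest on the differential equation of Vign\'eras \cite{Vi}, extended to higher genus in \cite{Ro1}.

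The work closest to ours is that of Kudla \cite{Ku} and of Funke and Kudla \cite{FK1,FK2}. They recognized the cubical and simplicial completions as integrals of the Kudla--Millson theta form \cite{KM} over cells in the symmetric space. They also used such integrals to treat $N$-gons and dodecahedra without isotropic vectors. These results all lead from a cell of a prescribed shape to a $\vartheta$-function.

\subsection*{This paper}

We allow every type, every genus and every homogeneous kernel, polyhedral or not, and consider two questions.
\begin{enumerate}
\item Does every modular completion come from an integral over the symmetric space?
\item Does the completed series converge when the support of the kernel reaches the light cone?
\end{enumerate}
The answer to the first is yes. Our main result, Theorem \ref{main}, says the following.
\begin{itemize}
\item A kernel has a completion exactly when it is a superposition of delta functions of positive subspaces, weighted by distributions on the closure of the symmetric space. The completed series is the same superposition of Siegel's theta series.
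\item The distributions can be supported in a given matrix ball exactly when the kernel is supported in the cone swept out by that ball. In particular, they can have compact support in the symmetric space exactly when the support of the kernel meets the light cone only at $0$.
\item In weight $r/2$, every completion is obtained by pairing the Kudla--Millson form with a current (Corollary \ref{KM}).
\end{itemize}
For the second question, Theorem \ref{cusp} proves convergence and pointwise modularity at rational cusps. Its hypothesis concerns only the support of the kernel. It holds for all rational polyhedral cones in $Q\ge0$, with isotropic faces of any dimension, and it includes the case treated by Zwegers.

The proof of Theorem \ref{main} follows the strategy of Ehrenpreis \cite{Eh}: bound a Fourier transform on an algebraic variety, then extend it with bounds. The main work is the sharp bound on the variety of complex matrices of rank at most $g$ (Lemmas \ref{annulus} and \ref{takagi}). For Theorem \ref{cusp} we write a heat operator as an average of wave operators, as in \cite{CGT}. The wave equation is ultrahyperbolic, with the Fourier constraint studied by Craig and Weinstein \cite{CW}.

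We consider only scalar weights, and only completions that are made term by term. The condition in Theorem \ref{cusp} is sufficient; we do not determine the exact set of convergence for every kernel.

\section{Definition of $\Theta$}

Let $A$ be a non-degenerate symmetric integral $r\times r$ matrix of type $(p,s)$, with $p,s\ge1$, and let $g\geq1$. Put $V=\R^{r\times g}$, $L=\Z^{r\times g}$, $L^*=A^{-1}L$, and
\[
G(x)=\tfrac12x^tAx,\qquad Q(x)=\tr G(x),\qquad B(x,x')=\tr(x^tAx').
\]
After a real change of basis of $\R^r$ we write $x=(u,v)\in\R^{p\times g}\times\R^{s\times g}$, so that $G=\frac12(u^tu-v^tv)$. The columns of $u$ and $v$ are $u_l$ and $v_l$. For matrices, $\cdot$ and $|\ |$ are the Euclidean product and norm, $\|\ \|$ is the operator norm, and $\|\ \|_1$ is the sum of the singular values. We set $\e(t)=e^{2\pi it}$, $\Delta=\Delta_u-\Delta_v$ and
\[
\F f(\xi)=\int_V f(x)\,\e(-B(x,\xi))\,du\,dv .
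\]
The constants $C$ and $N$ may change from line to line.

For a tempered distribution $f$, the series $\mathcal Zf(a,b)=\sum_{\nu\in a+L}f(\nu)\e(B(\nu,b))$ converges as a distribution in $(a,b)\in V^2$. It determines $f$, because the $f(a+n)$ are the Fourier coefficients in $b$ of $\e(-B(a,b))\mathcal Zf(a,b)$. Poisson summation gives
\begin{equation}\label{poisson}
\mathcal Z\F f(a,b)=|\det A|^{-g/2}\e(B(a,b))\sum_{\mu\in L^*/L}\mathcal Zf(b+\mu,-a).
\end{equation}

\begin{definition}\label{def}
A \emph{kernel of degree} $\lambda\in\C$ is a distribution $\phi$ on $V$ with $\phi(x\gamma)=(\det\gamma)^\lambda\phi(x)$ for all real $g\times g$ matrices $\gamma$ with $\det\gamma>0$. Being homogeneous, it is tempered. We put
\[
k=\lambda+r/2,\qquad d=\lambda+s .
\]
For a distribution $\rho$ on $V$ and $\tau=X+iY$ in the Siegel upper half space of genus $g$, set
\begin{gather*}
\rho_Y(x)=(\det Y)^{-\lambda/2}\rho(xY^{1/2}),\qquad f_\tau=\rho_Y\,\e(\tr(G\tau)),\\
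\Theta_{a,b}(\tau)=\sum_{\nu\in a+L}\rho_Y(\nu)\,\e\bigl(\tr(G(\nu)\tau)+B(\nu,b)\bigr).
\end{gather*}
We call $\rho$ a \emph{completion} of $\phi$ if
\begin{itemize}
\item[(i)] $\rho_{yI}\to\phi$ as distributions when $y\to\infty$;
\item[(ii)] $F:=f_{iI}=\rho e^{-2\pi Q}$ is tempered, so that $\Theta(\tau)=\mathcal Zf_\tau$ is defined;
\item[(iii)] for some constant $\varepsilon$,
\[
\Theta_{a,b}(-\tau^{-1})=\frac{\varepsilon\det(-i\tau)^k}{|\det A|^{g/2}}\,\e(B(a,b))\sum_{\mu\in L^*/L}\Theta_{b+\mu,-a}(\tau).
\]
\end{itemize}
\end{definition}

\begin{remark}
The holomorphic series being completed is obtained by writing $\phi$ in place of $\rho_Y$. For $g=s=1$ and $\lambda=0$, condition (iii) is the law in \cite[Corollary 2.9(5)]{Zw}. The laws under translations of $a$, $b$ and $\tau$ hold term by term for every $\rho$. For example,
\begin{equation}\label{T}
\Theta_{a,b}(\tau+mI)=\e(-mQ(a))\,\Theta_{a,b+ma}(\tau)\qquad(m\in2\Z).
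\end{equation}
\end{remark}

\section{Properties of the $\vartheta$-functions}

Fix a smooth $\chi$ on $\R$, equal to $1$ on $[-1,\infty)$ and to $0$ on $(-\infty,-2]$. If $f$ is tempered and supported in $Q\ge0$, then $\e(tQ)f=\chi(Q)\e(tQ)f$ is tempered for $\im t\ge0$. It is continuous in $t$, and holomorphic for $\im t>0$. The same holds for $\e(-tQ)f$ if $f$ is supported in $Q\le0$.

\begin{proposition}\label{basic}
Let $\phi\ne0$ be a kernel.
\begin{itemize}
\item[(1)] It has a completion if and only if $Q\ge0$ on $\supp\phi$ and $Q\le0$ on $\supp\F\phi$.
\item[(2)] In that case $d\in\Z$, $\varepsilon=i^{dg}$, and the completion is unique:
\begin{equation}\label{heat}
\F\rho_Y=e^{\pi\tr(GY^{-1})}\F\phi .
\end{equation}
\item[(3)] We have $\rho e^{-4\pi Q}=i^{dg}2^{-kg}\F(\phi e^{-\pi Q})$. The distributions $\rho$, $\rho e^{-4\pi Q}$ and $F$ are tempered and depend continuously on $\phi$.
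\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{poisson}, condition (iii) is equivalent to
\begin{equation}\label{S}
f_{-\tau^{-1}}=\varepsilon\det(-i\tau)^k\F f_\tau .
\end{equation}

Let $\rho$ be a completion and write $\rho_y=\rho_{yI}$. At $\tau=iI$ we get $F=\varepsilon\F F$. Differentiating \eqref{S} along $\tau=(i+t)I$ at $t=0$ then gives $(2\pi Q-\Delta/4\pi)F=kgF$. This is Vign\'eras' equation, and it can be written as
\[
\partial_y\rho_y=\Delta\rho_y/(8\pi y^2).
\]
By (i) and the Banach--Steinhaus theorem, the $\rho_y$ with $y\ge1$ satisfy a common finite-order estimate on $|x|\le2$. Since $\rho_y(2^jx)=2^{j\lambda g}\rho_{4^jy}(x)$, a dyadic partition of unity shows that they are uniformly tempered. So (i) holds for tempered distributions. The distribution $e^{-\pi Q/y}\F\rho_y$ does not depend on $y$, hence equals $\F\phi$. This proves uniqueness.

The distributions $\F\rho_y$ and $f_{iyI}$ are multiples of dilates of fixed tempered distributions, so they grow at most like powers of $y^{\pm1}$. Letting $y\to0$ in $\F\phi=e^{-\pi Q/y}\F\rho_y$ shows that $\F\phi=0$ where $Q>0$. Letting $y\to\infty$ in $\rho_y=e^{2\pi yQ}f_{iyI}$ shows that $\phi=0$ where $Q<0$.

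Conversely, assume the support conditions and define $\rho$ by $\F\rho=e^{\pi Q}\F\phi$. The covariance of $\phi$ gives \eqref{heat}, hence (i), and also
\begin{equation}\label{cov}
f_{\gamma\tau\gamma^t}(x)=(\det\gamma)^{-\lambda}f_\tau(x\gamma)\qquad(\det\gamma>0).
\end{equation}
For real $t>0$, the Fresnel integral and the homogeneity of $\phi$ give
\[
\F^{-1}\bigl(\e(-tQ)\F\phi\bigr)=e^{-\pi i(p-s)g/4}\,t^{kg}\,\e(Q/t)\,\F\bigl(\e(tQ)\phi\bigr).
\]
As distributions, both sides extend holomorphically to $\im t>0$, continuously up to the positive axis. So they agree at $t=i/2$, which is the formula in (3). Now
\[
F=\chi(Q)e^{-2\pi Q}\rho+(1-\chi(Q))e^{2\pi Q}\,(\rho e^{-4\pi Q})
\]
gives the rest of (3), and (ii).

It remains to prove \eqref{S}. We can diagonalize $X$ and $Y$ simultaneously, so by \eqref{cov} we may assume that $\tau$ is diagonal. Differentiating \eqref{heat} with respect to $Y_{ll}$ at $Y=I$ gives $(2\pi Q_l-\Delta_l/4\pi)F=kF$, where $Q_l$ and $\Delta_l$ refer to the $l$-th column. So the Hermite expansion of $F$, which converges in the tempered distributions, contains only products $\prod_lh_{\alpha_l}(u_l)h_{\beta_l}(v_l)$ with $|\alpha_l|-|\beta_l|=d$. In particular $d\in\Z$.

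In one variable, put $h_n^t(x)=(\im t)^{-n/2}h_n(x\sqrt{\im t})e^{\pi i x^2\re t}$. Then
\[
h_n^{-1/t}=i^n(-it)^{n+1/2}\,\widehat{h_n^t}
\]
is the classical identity behind \cite{Vi}. Apply it to the coordinates of $u$, and its complex conjugate to those of $v$. This gives \eqref{S} for each product, with $\varepsilon=i^{dg}$.
\end{proof}

\section{A building block}

For $Z\in\R^{s\times p}$ put $V_Z=\{(u,Zu)\}$, so that $V_Z^\perp=\{(Z^tv,v)\}$. The open matrix ball $\D=\{\|Z\|<1\}$ parametrizes the maximal positive subspaces of $\R^r$, and is the symmetric space. For $\kappa>0$ put
\[
\D_\kappa=\{Z:\|Z\|\le\kappa\},\qquad K_\kappa=\{(u,v):v^tv\le\kappa^2u^tu\}=\bigcup_{Z\in\D_\kappa}V_Z .
\]
If a kernel is supported in $|v|\le\kappa|u|$, then by covariance it is supported in $K_\kappa$.

We shall use the partial Fourier transform
\[
\Phi(u,w)=\int\phi(u,v)e^{-iv\cdot w}\,dv\qquad(w\in\R^{s\times g}).
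\]
A tempered distribution $\phi$ is a kernel of degree $\lambda$ if and only if
\begin{equation}\label{covP}
\Phi(u\gamma,w\gamma^{-t})=(\det\gamma)^d\,\Phi(u,w)\qquad(\det\gamma>0).
\end{equation}

\begin{definition}
Let $d\in\Z$. Let $\mathcal P_d$ be the finite set of products of $|d|$ minors of size $g\times g$, taken from $u$ if $d\ge0$ and from $w$ if $d<0$. For $P\in\mathcal P_d$ put
\[
\delta_{Z,P}=P(u,-i\partial_v)\,\delta(v-Zu).
\]
\end{definition}

\begin{proposition}\label{block}
\begin{itemize}
\item[(1)] $\delta_{Z,P}$ is a kernel of degree $d-s$, smooth as a function of $Z$. It is supported on $V_Z$, and its Fourier transform is supported on $V_Z^\perp$.
\item[(2)] For $Z\in\D$ it has a completion. If $x=x^++x^-$ with $x^+\in V_Z$ and $x^-\in V_Z^\perp$, then $f_\tau(x)$ is a polynomial in $x$ times
\[
\e\bigl(\tr(G(x^+)\tau+G(x^-)\bar\tau)\bigr).
\]
The coefficients of the polynomial are real-analytic in $(Z,Y)$.
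\end{itemize}
\end{proposition}

\begin{proof}
(1) The partial Fourier transform is $P(u,w)e^{-iw\cdot Zu}$, which satisfies \eqref{covP}. Transforming it in $u$ gives the support of $\F\delta_{Z,P}$.

(2) The transform $\F\delta_{Z,P}$ is a polynomial differential operator applied to Lebesgue measure on the negative definite space $V_Z^\perp$. Inverting \eqref{heat} is therefore a Gaussian integral. It gives a polynomial times $\exp(4\pi\tr(G(x^-)Y))$.
\end{proof}

We denote the resulting series by $\Theta^{Z,P}$. It is Siegel's theta series with a polynomial, as in \cite{Ro1}.

\section{Periods}

In the main result, the distributions $T_P$ act on the variable $Z\in\R^{s\times p}$.

\begin{theorem}\label{main}
Let $\phi\ne0$ be a kernel of degree $\lambda$, and let $d=\lambda+s$.
\begin{itemize}
\item[(1)] $\phi$ has a completion if and only if $d\in\Z$ and
\begin{equation}\label{period}
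\phi=\sum_{P\in\mathcal P_d}\langle T_P,\delta_{Z,P}\rangle
\end{equation}
for some distributions $T_P$ supported in $\D_1$.
\item[(2)] Suppose that $\phi$ has a completion, and let $0<\kappa\le1$. The $T_P$ can be chosen with support in $\D_\kappa$ if and only if $\supp\phi\subset K_\kappa$.
\item[(3)] If the $T_P$ are supported in $\D_\kappa$ with $\kappa<1$, then
\[
\Theta_{a,b}(\tau)=\sum_P\bigl\langle T_P,\Theta^{Z,P}_{a,b}(\tau)\bigr\rangle .
\]
The terms of $\Theta$ are then $O(e^{-\epsilon|\nu|^2})$ locally uniformly, for some $\epsilon>0$, and $\Theta$ is real-analytic in $(a,b,\tau)$. For $\kappa=1$ we have $\Theta=\lim_{t\uparrow1}\sum_P\langle T_P,\Theta^{tZ,P}\rangle$ as distributions.
\end{itemize}
\end{theorem}

The proof takes five lemmas.

\begin{lemma}\label{smooth}
If $\phi$ has a completion, then $\Phi$ is a smooth function of polynomial growth.
\end{lemma}

\begin{proof}
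By Proposition \ref{basic}, the Fourier transform of $\Phi$ in $w$ is supported in $|v|\le|u|$. Its Fourier transform in $u$, taken with $e^{-iu\cdot\xi'}$, is supported in $|\xi'|\le|w|$.

Let $\psi$ denote a cutoff equal to $1$ on the unit ball and supported in the ball of radius $2$. For $R\ge1$, let $J(\xi,v)$ be the full Fourier transform of $\psi(u/R)\psi(w/R)\Phi$. As $\Phi$ is tempered, $J=O((R+|\xi|+|v|)^N)$.

Suppose that $|\xi|\ge\max(12R,|v|)$. Then $J(\xi,v)$ is the value of the transform of $\Phi$ in $u$ on a multiple of
\[
R^{pg}\,\hat\psi(R(\xi-\xi'))\,\psi(w/R)e^{-iw\cdot v}.
\]
Because of the supports we may insert the factor $\psi(\xi'/3R)$. Since $\hat\psi$ decreases rapidly, $J=O_m(|\xi|^{-m})$ for every $m$, uniformly in $R$. The case $|v|\ge\max(12R,|\xi|)$ is symmetric. By Fourier inversion, $\Phi$ is smooth and $O(R^N)$ for $|u|,|w|<R$.
\end{proof}

For $(z,w)\in\C^{p\times g}\times\C^{s\times g}$ put $\Lambda=1+|z|+|w|$. Call the $l$-th column \emph{flat} if $z_l$ or $w_l$ is a complex multiple of a real vector.

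\begin{lemma}\label{flat}
Let $\phi\neq0$ be a kernel supported in $K_\kappa$, and suppose that $\Phi$ is smooth and of polynomial growth. Then $d\in\Z$, the function $\Phi$ is entire, and \eqref{covP} holds for all $\gamma\in\operatorname{GL}_g(\C)$. If all columns are flat, then
\begin{equation}\label{column}
|\Phi(z,w)|\le C\Lambda^N\exp\Bigl(\kappa\sum_l\|\im(w_lz_l^t)\|_1\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
For fixed real $u$, the function $\Phi(u,\cdot)$ is the Fourier transform of a distribution $\phi_u$ that depends continuously on $u$. Hence $\phi_u$ is supported in the set where $|v_l|\le\kappa|u_l|$ for all $l$. It satisfies a finite-order estimate, uniformly for bounded $u$. Thus $\Phi=\sum_{\mathbf m}\Phi_{\mathbf m}$, where $\mathbf m=(m_1,\dots,m_g)$ and
\[
\Phi_{\mathbf m}(u,w)=\Bigl\langle\phi_u,\prod_l\frac{(-iv_l\cdot w_l)^{m_l}}{m_l!}\Bigr\rangle .
\]
As a Taylor term of $\Phi$ at $w=0$, this is smooth in $u$. By \eqref{covP} it is homogeneous of degree $d+m_l$ in $u_l$. So it is a polynomial, and $d\in\Z$.

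Cutting off the test function at distance $1/(1+|\mathbf m|)$ from the support gives, for real unit columns $u_l,w_l$,
\[
|\Phi_{\mathbf m}(u,w)|\le C_{\mathbf m}:=C(1+|\mathbf m|)^N\prod_l\kappa^{m_l}/m_l!.
\]
On a Euclidean space, a homogeneous polynomial and its symmetric multilinear form have the same norm \cite{Ba}. Apply this to each column. For real $u,u',w,w'$ and $\zeta\in\C$ we get
\[
|\Phi_{\mathbf m}(u+\zeta u',w+\zeta w')|\le C_{\mathbf m}\prod_l(|u_l|+|\zeta||u_l'|)^{d+m_l}(|w_l|+|\zeta||w_l'|)^{m_l}.
\]
(Terms with some $d+m_l<0$ vanish.) So $\Phi$ is entire, and \eqref{covP} extends by analyticity.

Suppose that for each $l$ we have $u'_l=0$ or $w_l'=0$. Then $\zeta\mapsto\Phi(u+\zeta u',w+\zeta w')$ has exponential type at most
\[
\kappa\sum_l(|u_l||w_l'|+|u_l'||w_l|),
\]
and it has polynomial growth on the real axis. Divide by $(\zeta+i)^N$ and apply the Phragm\'en--Lindel\"of theorem in the upper half plane. At $\zeta=i$ this gives \eqref{column} for points at which, for each $l$, one of the two columns is real. A diagonal unitary $\gamma$ in \eqref{covP} reduces the flat case to this one.
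\end{proof}

The next two lemmas use only the conclusions of Lemma \ref{flat}. These survive when we add dummy rows to $z$ and $w$, because deleting rows or columns does not increase $\|\ \|_1$. In their proofs we may therefore assume that $p,s\ge2g$.

\begin{lemma}\label{annulus}
The estimate \eqref{column} holds for all $(z,w)$.
\end{lemma}

\begin{proof}
We use induction on the number of columns that are not required to be flat. Consider such a column, and write
\[
z_l=\alpha_+n+\alpha_-\bar n,\qquad w_l=\beta_+n'+\beta_-\bar n'.
\]
Here $n=n_1+in_2$ and $n'=n_1'+in_2'$ are formed from real orthonormal pairs. We can arrange that $|\alpha_+|\ge|\alpha_-|$ and $|\beta_+|\ge|\beta_-|$, and by continuity that $\alpha_-\beta_-\ne0$. Keep the other columns fixed and put
\[
z_l(\zeta)=\alpha_+n+\zeta\alpha_-\bar n,\qquad w_l(\zeta)=\beta_+n'+\zeta^{-1}\beta_-\bar n'
\]
on the annulus $|\beta_-/\beta_+|\le|\zeta|\le|\alpha_+/\alpha_-|$, which contains $\zeta=1$. The lengths of the two vectors increase by a factor of at most $\sqrt2$. On both boundary circles the column is flat.

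In the two orthonormal pairs, $\im(w_l(\zeta)z_l(\zeta)^t)$ has the matrix
\[
\begin{pmatrix}a_1&a_2\\a_2&-a_1\end{pmatrix}+\begin{pmatrix}b_1&-b_2\\b_2&b_1\end{pmatrix}.
\]
The first summand comes from $\alpha_+\beta_+n'n^t+\alpha_-\beta_-\bar n'\bar n^t$, and so does not depend on $\zeta$. The singular values of the sum are $|a|+|b|$ and $\bigl||a|-|b|\bigr|$, so its trace norm is $2\max(|a|,|b|)$. On the boundary its rank is at most $1$, so there $|b|=|a|$. The trace norm on the boundary is thus $2|a|$, which is at most its value at $\zeta=1$. The maximum principle on the annulus completes the induction.
\end{proof}

\begin{lemma}\label{takagi}
For all $(z,w)$ we have
\begin{equation}\label{sharp}
|\Phi(z,w)|\le C\Lambda^N\exp\bigl(\kappa\|\im(wz^t)\|_1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Put $H=\im(wz^t)=\im w\,\re z^t+\re w\,\im z^t$. Let $D$ be the sum of the squares of its minors of size $2g$. This is a real polynomial in the real and imaginary parts of $(z,w)$, and it is non-zero because $p,s\ge2g$.

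First suppose that $D>0$. Then $H$ has rank $2g$, and $t\mapsto\re(zt)$ is an $\R$-isomorphism from $\C^g$ onto its row space $E$. Write $H=OS$, where $S=(H^tH)^{1/2}$ is positive definite on $E$ and $O$ is isometric on $E$. Consider the positive definite real quadratic form
\[
q(t)=\re(zt)\cdot S^{-1}\re(zt)\qquad(t\in\C^g).
\]
It is the sum of the positive Hermitian form $\frac12(q(t)+q(it))$ and the real part of a complex quadratic form. By Takagi's factorization, some basis of $\C^g$ is orthonormal for the first and orthogonal for the second. Let $\gamma$ have these vectors as columns. Put $z'=z\gamma$ and $w'=w\gamma^{-t}$, so that $w'z'^t=wz^t$.

The planes $E_l=\R\re z'_l+\R\im z'_l$ are mutually orthogonal for $S^{-1}$. Choosing an $S^{-1}$-orthonormal basis in each, we get $S=\sum_lS_l$, where $S_l$ is positive semidefinite with range $E_l$. Hence
\[
H=\sum_lOS_l=\sum_l\im(w_l'z_l'^t).
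\]
In both sums the $l$-th term has its rows in $E_l$. Since $E=\bigoplus E_l$, the terms agree, and therefore
\begin{equation}\label{add}
\sum_l\|\im(w_l'z_l'^t)\|_1=\sum_l\tr S_l=\|H\|_1 .
\end{equation}

We need a bound for $\gamma$. Let $\sigma$ be the least non-zero singular value of $H$. Then $\|H\|\le\Lambda^2$ and $|\re(zt)|\ge\sigma|t|/\Lambda$, so
\[
\sigma^2\Lambda^{-4}|t|^2\le q(t)\le\sigma^{-1}\Lambda^2|t|^2 .
\]
It follows that $\|\gamma^{\pm1}\|\le\Lambda^2/\sigma\le\Lambda^{4g}D^{-1/2}$. Now \eqref{covP}, Lemma \ref{annulus} at $(z',w')$ and \eqref{add} give
\begin{equation}\label{generic}
\log|\Phi|\le C+N_1\log\Lambda-N_2\log D+\kappa\|H\|_1 ,
\end{equation}
with constants $N_1,N_2\geq0$.

For an arbitrary point, average \eqref{generic} over the ball of radius $1/\Lambda$ around it. The left side is subharmonic, and $\|H\|_1$ varies by $O(1)$ on the ball. For real polynomials of bounded degree, the mean of $\log|D|$ over a ball is at least $\log\sup|D|-O(1)$, by the Remez inequality. Moreover $\sup|D|\ge\Lambda^{-\deg D}/C$ on our ball, because some derivative of $D$ of top order is a non-zero constant. So the mean of $-\log D$ is at most $C(1+\log\Lambda)$, and \eqref{sharp} follows.
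\end{proof}

\begin{lemma}\label{extend}
There are distributions $T_P$ supported in $\D_\kappa$ such that
\[
\Phi(z,w)=\sum_{P\in\mathcal P_d}P(z,w)\,\widehat T_P(wz^t),\qquad \widehat T(M)=\langle T,e^{-iZ\cdot M}\rangle .
\]
\end{lemma}

\begin{proof}
We work on the space of triples $(M,z,w)$ with $M\in\C^{s\times p}$. Put $E=M-wz^t$ and $\Lambda_1=1+|M|^2+|z|^2+|w|^2$. Let $\eta$ be a smooth function of $E$, equal to $1$ for $|E|\le\frac12$ and to $0$ for $|E|\ge1$. By \eqref{sharp}, the closed form $\Phi\,\bar\partial\eta$ is square integrable against $e^{-W}$, where
\[
W=2\kappa\|\im M\|_1+2ps\log|E|+N\log\Lambda_1
\]
and $N$ is large. The weight $W$ is plurisubharmonic. By H\"ormander's theorem \cite[Theorem 4.4.2]{Ho2}, there is a $\Xi$ with
\[
\bar\partial\Xi=\Phi\,\bar\partial\eta,\qquad\int|\Xi|^2e^{-W}\Lambda_1^{-2}<\infty .
\]
Near the manifold $E=0$, of codimension $ps$, the function $\Xi$ is holomorphic and $|E|^{-2ps}$ is not integrable. So $\Xi$ vanishes on this manifold. Thus $\Psi=\eta\Phi-\Xi$ is entire and $\Psi(wz^t,z,w)=\Phi(z,w)$. The mean value inequality on unit balls gives
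\[
|\Psi|\le C\Lambda_1^N\exp(\kappa\|\im M\|_1).
\]

By Liouville's theorem, $\Psi$ is a polynomial of bounded degree in $(z,w)$. Its coefficients are entire functions of $M$ with the same kind of bound. Replace $\Psi$ by the average of $(\det\gamma)^{-d}\Psi(M,z\gamma,w\gamma^{-t})$ over $\gamma\in\operatorname U(g)$. This preserves the bound and the restriction to $E=0$, and makes the polynomial satisfy \eqref{covP}.

By the first fundamental theorem for $\operatorname{SL}_g$, its invariants are generated by the entries of $wz^t$ and the $g\times g$ minors of $z$ and of $w$. A minor of $z$ times a minor of $w$ is a minor of $wz^t$. On $E=0$ we can therefore write $\Psi=\sum_PP(z,w)\Psi_P(M)$, with entire $\Psi_P$ satisfying
\[
|\Psi_P(M)|\le C(1+|M|)^N\exp(\kappa\|\im M\|_1).
\]
The support function of $\D_\kappa$ is $\kappa\|\ \|_1$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Ho1}, $\Psi_P=\widehat T_P$ with $\supp T_P\subset\D_\kappa$.
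\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that \eqref{period} holds with supports in $\D_\kappa$, where $\kappa\le1$. By Proposition \ref{block}(1), $\phi$ is supported in $K_\kappa$ and $\F\phi$ in $|u|\le\kappa|v|$. So $\phi$ has a completion.

Conversely, if $\phi$ has a completion, then $\supp\phi\subset K_1$. Take any $\kappa\le1$ with $\supp\phi\subset K_\kappa$. The five lemmas apply. Since $Z\cdot wu^t=w\cdot Zu$, Lemma \ref{extend} says that both sides of \eqref{period} have the same partial Fourier transform. This proves (1) and (2).

By \eqref{heat}, completion is the restriction of a continuous linear operator on tempered distributions, so it commutes with the $T_P$. For $\kappa<1$, Proposition \ref{block}(2) gives Gaussian bounds for all $Z$-derivatives of $f_\tau$. They are uniform for $Z$ near $\D_\kappa$ and for $(a,b,\tau)$ in a small complex neighbourhood of a given point. This gives (3) for $\kappa<1$. For $\kappa=1$, the kernels $\sum_P\langle T_P,\delta_{tZ,P}\rangle$ tend to $\phi$ as $t\uparrow1$, and Proposition \ref{basic}(3) applies.
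\end{proof}

\begin{remark}
If $\kappa<1$, then $e^{\pi Q}$ agrees with a Schwartz function near $\supp\F\phi$. So $\rho_{yI}$ is the convolution of $\phi$ with an approximate identity. For a locally bounded kernel, (i) then holds pointwise wherever $\phi$ is continuous.
\end{remark}

\begin{corollary}\label{KM}
Let $\lambda=0$, so that the weight is $r/2$. If $\phi$ has a completion, then $\Theta$ is the value on the Kudla--Millson theta form of a current of dimension $sg$. The current is supported in $\D_\kappa$ if $\supp\phi\subset K_\kappa$. For $\kappa=1$ the value is a limit as in Theorem \ref{main}(3).
\end{corollary}

\begin{proof}
Consider the form
\[
\omega=\delta(v-Zu)\bigwedge_{j=1}^s\bigwedge_{l=1}^g(dZ\,u)_{jl}.
\]
Its coefficients are, up to sign, the $\delta_{Z,P}$ with $P\in\mathcal P_s$, and all of these occur. So \eqref{period} is the value of a current on $\omega$.

On $\D$, the form $\omega$ is the delta form of the cycle $\{Z:x\in V_Z\}$. It is therefore equivariant under the identity component of $\operatorname O(p,s)$, and by uniqueness so is its completion. At $Z=0$, formula \eqref{heat} shows that $F$ for the coefficient $\delta_{0,P}$ is a fixed constant times $P(u-\frac1{2\pi}\partial_u)e^{-\pi|x|^2}$. Up to normalization, this is the definition of the Kudla--Millson form \cite{KM}.
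\end{proof}

\section{Cusps}

Let $\mathcal C$ be a finite set of non-zero vectors $c\in\Z^r$ with $c^tAc=0$, and put
\[
U=\{a\in V: c^tAa\notin\Z^g\text{ for all }c\in\mathcal C\}.
\]
This open set is invariant under $L^*$ and under $a\mapsto-a$. Consider the following condition on a kernel.
\begin{itemize}
\item[(R)] For each $x_0\ne0$ in $\supp\phi$ with $Q(x_0)=0$, there are $c\in\mathcal C$ and $\epsilon>0$ such that $Q(x)\ge\epsilon|c^tAx|$ for all $x\in\supp\phi$ near $x_0$.
\end{itemize}

\begin{theorem}\label{cusp}
Let $\phi$ have a completion and satisfy (R).
\begin{itemize}
\item[(1)] The function $f_\tau$ is smooth on $U$. The series $\Theta_{a,b}(\tau)$ converges absolutely for $a\in U$ and $b\in V$, locally uniformly in $(a,b,\tau)$, and so do all its derivatives.
\item[(2)] The transformation law (iii) holds pointwise for $a,b\in U$.
\item[(3)] If $\phi$ is a locally bounded function that vanishes off its support, then its holomorphic series also converges absolutely for $a\in U$.
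\end{itemize}
\end{theorem}

We need two lemmas. Let $\Omega_R$ be the open set of those $x$ for which some ellipsoid $\{x+hy:|y|\le R\}$ misses $\supp\phi$, where $h$ is a linear map of $V$ preserving $Q$.

\begin{lemma}\label{wave}
There is a Schwartz seminorm $\|\ \|_*$ such that $|\langle\rho,\psi\rangle|\le e^{-\pi R^2}\|\psi\|_*$ for all $R>0$ and all $\psi\in C_c^\infty(\Omega_R)$.
\end{lemma}

\begin{proof}
For $\sigma\in\R$ define $W(\sigma)$ by $\F W(\sigma)=\cos(2\pi\sigma\sqrt{-2Q})\F\phi$. The multiplier is entire and $Q\le0$ on $\supp\F\phi$. So $W(\sigma)$ is tempered, with growth $O(e^{C|\sigma|})$. It is even in $\sigma$, and
\[
(\partial_\sigma^2+\Delta)W=0,\qquad W(0)=\phi,\qquad\rho=\sqrt2\int_\R e^{-2\pi\sigma^2}W(\sigma)\,d\sigma .
\]
It suffices to show that $W=0$ on $(-R,R)\times\Omega_R$.

The equation is invariant under translations and under $h$. So we may assume that $\phi=0$ on $|y|<R$, and must show that $W=0$ on $X_2=\{|\sigma|+|y|<R\}$. The distribution $W\cdot1_{\sigma>0}$ solves the equation in $X_2$ and vanishes on $X_1=X_2\cap\{\sigma<0\}$. By Holmgren's theorem \cite[Theorem 8.6.8]{Ho1}, it vanishes on $X_2$ if every characteristic hyperplane meeting $X_2$ also meets $X_1$.

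A characteristic normal $(n_0,n)$ satisfies $n_0^2+2Q(n)=0$, so $|n_0|\le|n|$ and $n\neq0$. If the hyperplane meets $X_2$, it therefore meets the slice $\sigma=0$ of $X_2$, and hence also $X_1$.
\end{proof}

\begin{lemma}\label{boost}
Assume (R) and let $\eta>0$. Every sufficiently large $x$ with $|Q(x)|\le|x|^{1/10}$ and $|c^tAx|\ge\eta$ for all $c\in\mathcal C$ lies in $\Omega_R$, where $R=|x|^{1/10}$.
\end{lemma}

\begin{proof}
Put $\ell=|x|$. The vector $x/\ell$ is close to the compact set of isotropic unit vectors. By (R) and homogeneity, there is an $\epsilon>0$, independent of $x$, for which one of two things holds. Either the ball of radius $\epsilon\ell$ around $x$ misses $\supp\phi$, and we are done. Or there is a $c\in\mathcal C$ with $Q(x')\ge\epsilon\ell|c^tAx'|$ for all $x'\in\supp\phi$ in this ball.

Let $\mathbf c\in V$ have $c$ as one column and zeros elsewhere, with the column chosen so that $|B(\mathbf c,x)|\ge\eta/\sqrt g$. It suffices to find $h$ such that all points $x'=x+hy$ with $|y|\le R$ lie in the ball and satisfy
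\begin{equation}\label{miss}
Q(x')<\epsilon\ell|B(\mathbf c,x')|.
\end{equation}
If $|B(\mathbf c,x)|\ge\ell^{1/2}$, take $h=1$. The left side is $O(\ell^{11/10})$ and the right side is at least $\epsilon\ell^{3/2}/2$.

Otherwise, put $(u,v)^*=(u,-v)$ and write $x=\alpha\mathbf c+\beta\mathbf c^*+x_1$, with $x_1$ orthogonal to $\mathbf c$ and $\mathbf c^*$. Then $\beta=O(\ell^{1/2})$ and $Q(x_1)=O(\ell^{3/2})$. Shorten the longer of the two components of $x_1$. This gives an isotropic vector $x_2$, orthogonal to $\mathbf c$, with $|x_1-x_2|=O(\ell^{3/4})$. So $x$ is within $O(\ell^{3/4})$ of the totally isotropic space $I=\R\mathbf c+\R x_2$.

Let $h$ act by $\ell^{1/8}$ on $I$, by $\ell^{-1/8}$ on $I^*$, and trivially on $(I+I^*)^\perp$. It preserves $Q$, and
\[
|hy|\le\ell^{1/8}R,\qquad|h^{-1}\mathbf c|=O(\ell^{-1/8}),\qquad|h^{-1}x|=O(\ell^{7/8}).
\]
Hence $B(\mathbf c,x')=B(\mathbf c,x)+o(1)$, while $Q(x')=Q(x)+B(h^{-1}x,y)+Q(y)=o(\ell)$. This gives \eqref{miss}.
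\end{proof}

\begin{proof}[Proof of Theorem \ref{cusp}]
We first show that $F$ decays as a distribution. Let $\psi$ be supported in a ball of fixed radius around a large point $x$, and in the set where $|c^tA\,\cdot\,|\ge\eta$ for all $c\in\mathcal C$. Put $R=|x|^{1/10}$. Using cutoffs in $Q/R$, split $\psi$ into three parts, supported in $Q\ge R/4$, in $Q\le-R/4$ and in $|Q|\le R/2$.

On the first part, use that $Fe^{2\pi Q}=\rho$ is tempered. On the second, use that $Fe^{-2\pi Q}$ is tempered, by Proposition \ref{basic}(3). The third part is supported in $\Omega_{R/2}$ by Lemma \ref{boost}, so Lemma \ref{wave} applies to it. Together these give
\[
|\langle F,\psi\rangle|\le C|x|^Ne^{-R}\|\psi\|_{C^N}.
\]
Now $f_\tau(x)=(\det Y)^{-\lambda/2}F(xY^{1/2})\e(\tr(G(x)X))$. So for $\psi$ supported in a fixed compact subset of $U$,
\[
|\langle f_\tau,\psi(\cdot-n)\rangle|\le C_j(1+|n|)^{-j}\|\psi\|_{C^N}\qquad(n\in L,\ j\geq0),
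\]
with $N$ independent of $j$. Consequently all $b$-derivatives of $\Theta(\tau)$ have order at most $N$ on $U\times V$.

Modularity turns this into smoothness. Fix $(a_0,b_0)\in U\times V$. By recurrence in the torus $V/L$, there is an even $m>0$ with $a_0+mb_0\in U$. Apply (iii), then \eqref{T}, then (iii) again. This writes $\Theta_{a,b}(\tau)$ as a finite sum of smooth multiples of terms $\Theta_{a',b'}(\tau')$, where
\[
a'\equiv-a-mb,\qquad b'\equiv-b\pmod{L^*}.
\]
So near $(a_0,b_0)$, all derivatives of $\Theta(\tau)$ along the fields $\partial_b-m\partial_a$ also have order at most $N$.

Multiply $\Theta(\tau)$ by a cutoff near $(a_0,b_0)$, and let $(\alpha,\beta)$ be the dual variables. For every $j$, the Fourier transform is bounded by
\[
C_j(1+|\alpha|+|\beta|)^N\bigl(1+\max(|\beta|,|\beta-m\alpha|)\bigr)^{-j}.
\]
It therefore decreases rapidly, and $\Theta(\tau)$ is smooth on $U\times V$. Its Fourier coefficients $f_\tau(a+n)$ are then smooth in $a$, and they decrease rapidly in $n$ together with their derivatives. All estimates are locally uniform in $\tau$. The $\tau$-derivatives of $f_\tau$ are given by differential operators in $x$ with polynomial coefficients. This proves (1).

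For (2), both sides of (iii) are smooth on $U\times U$ and agree as distributions. For (3), compactness and (R) give $Q(\nu)\ge\epsilon|\nu|$ for large $\nu\in(a+L)\cap\supp\phi$, for some $\epsilon>0$. Also $G(\nu)$ is positive semidefinite there, so $\tr(G(\nu)Y)\ge Q(\nu)/\|Y^{-1}\|$.
\end{proof}

\section{Some examples}

\begin{example}
Let $g=s=1$. Integrating $\omega$ along the segment from $Z_1$ to $Z_2$ in $\D_1$ gives
\[
\tfrac12\bigl(\sgn(v-Z_1u)-\sgn(v-Z_2u)\bigr),
\]
which is Zwegers' kernel up to a constant. Formula \eqref{heat} replaces a sign by his error function if $\|Z_j\|<1$, and leaves it unchanged if $\|Z_j\|=1$.

The support meets the light cone only along the isotropic $c_j$. Near such a vector, write $x=\alpha c_j+\beta c_j^*+x_1$ as in Lemma \ref{boost}. On the support we have $\alpha B(c_j,x)\geq0$, and $Q(x)=\alpha B(c_j,x)+Q(x_1)$ with $Q(x_1)\ge0$. So (R) holds when the isotropic $c_j$ are rational. Theorem \ref{cusp} gives the convergence and the transformation law of \cite{Zw}, on the same set of characteristics.
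\end{example}

\begin{example}
Let $g=1$, and let $\Sigma$ be a finite union of rational polyhedral cones on which $Q\ge0$. We claim that every kernel supported in $\Sigma$ satisfies (R) for a suitable $\mathcal C$.

Let $x_0\in\Sigma$ be isotropic and non-zero. The tangent cones at $x_0$ of the cones containing it are generated by finitely many rational vectors $t_j$, and $B(x_0,t_j)\ge0$. Call $t_j$ tangential if equality holds. Consider the vectors $c$ such that $\pm c$ lie in all these tangent cones and $c$ is orthogonal to all tangential $t_j$. They form a rational space containing $x_0$, and we choose an integral $c\ne0$ in it. Since $B(x_0,\pm c)\geq0$, we have $B(x_0,c)=0$. So $c$ is a combination of tangential vectors, and $Q(c)=0$.

Write a point of $\Sigma$ near $x_0$ as $x=x_0+y_1+y_2$. Here $y_1$ and $y_2$ are small non-negative combinations of the tangential and of the other generators of one tangent cone. Then $Q(x_0+y_1)\ge0$ and $|y_2|\le CB(x_0,y_2)$. Therefore
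\[
Q(x)\ge\tfrac12B(x_0,y_2),\qquad|B(c,x)|=|B(c,y_2)|\le CB(x_0,y_2).
\]
By compactness, finitely many $c$ suffice. This proves the claim.

Now take a finite sum of terms $P(x)\prod_j\sgn B(c_j,x)$, with polynomials $P$ that are homogeneous of a common degree. Suppose that in each term the $c_j$ are rational and span a negative semidefinite space. The Fourier transform is supported on these spans. If the sum vanishes where $Q<0$, then Theorems \ref{main} and \ref{cusp} apply to it. No incidence or position condition is needed, and any number of the $c_j$ may be isotropic.
\end{example}

\begin{example}
Let $g\le p$, $0<\kappa<1$ and $\mu\ge0$. Let $\phi=\det(\kappa^2u^tu-v^tv)^\mu$ where this matrix is positive definite, and $\phi=0$ elsewhere. A change of variables gives
\[
\Phi(u,w)=\det(\kappa^2u^tu)^{\mu+s/2}\,J\bigl(\kappa w(u^tu)^{1/2}\bigr),
\]
where $J$ is the Fourier transform of $\det(I-v^tv)^\mu$, restricted to $\|v\|<1$. The function $J$ is entire of exponential type and invariant under $\operatorname O(g)$, so its homogeneous terms are polynomials in $ww^t$. Hence the second factor is entire in $(u,w)$. It is bounded for real arguments and positive at $w=0$.

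Thus $\Phi$ is smooth, and then of polynomial growth, exactly when $\mu+s/2\in\Z$. By Lemmas \ref{smooth}--\ref{extend}, this is exactly when $\phi$ has a completion. In particular, the plain sum
\[
\sum_{\nu\in(a+L)\cap\,\operatorname{int}K_\kappa}\e\bigl(\tr(G(\nu)\tau)+B(\nu,b)\bigr)
\]
over a curved cone has a completion if and only if $s$ is even. The completed series is then a real-analytic Kudla--Millson period of weight $r/2$, in every genus $g\le p$.
\end{example}

\end{document}
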